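\documentclass[11pt,twoside,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[nottoc]{tocbibind}
\usepackage{hyperref}
\allowdisplaybreaks
\def\rr{{\mathbb R}}
\def\rn{{\mathbb R^n}}
\def\ep{\varepsilon}
\def\cdini{C^{1,\mathrm{Dini}}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\numberwithin{equation}{section}

\begin{document}
\title{\bf Short proofs of heat kernel and fractional Riesz transform
estimates on exterior domains
\footnotetext{2020 {\it Mathematics Subject Classification}. 35K08, 42B20, 42B37.
\endgraf{\it Key words and phrases: heat kernel, exterior domain, Hardy
inequality, fractional Riesz transform}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{11.5cm}\small
\noindent{\bf Abstract}.
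We give short, self-contained proofs of the sharp Dirichlet heat kernel bounds
and of the equivalence of fractional Sobolev norms on exterior domains due to
Jiang, Shen, Yang and Zhang. Both heat kernel bounds are obtained on exterior
$\cdini$ domains in $\rn$, $n\ge2$, from one harmonic function and an absorption
argument, without a parabolic or boundary Harnack inequality. The equivalence of
norms then follows from the Hardy--Littlewood maximal theorem, without square
functions or Schur tests.
\end{minipage}
\end{center}
\tableofcontents

\section{Introduction}

This paper is about the Dirichlet Laplacian $\Delta_\Omega$ on an exterior domain
$\Omega:=\rn\setminus\overline U$, $n\ge2$. The obstacle $U$ is a bounded domain,
and $\Omega$ is assumed to be connected. We call $\Omega$ an exterior $\cdini$
domain if its boundary is locally the graph of a $C^1$ function whose gradient has
a modulus of continuity $\omega$ with $\int_0^1\omega(r)\,dr/r<\infty$. The case
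$\omega(r)=Cr$ is that of exterior $C^{1,1}$ domains. We write
$\rho(x):=\mathrm{dist}(x,\Omega^c)$, and $\wedge$, $\vee$ for minimum and maximum.

\subsection{Heat kernels}

Let $p_\Omega(t,x,y)$ be the kernel of $e^{t\Delta_\Omega}$, and put
$$\psi_t(x):=\frac{\rho(x)}{\sqrt t\wedge1}\wedge1 .$$
Grigor'yan and Saloff-Coste \cite{GS} found the size of $p_\Omega$ away from the
obstacle. Zhang \cite{Zh} proved that on exterior $C^{1,1}$ domains
\begin{equation}\label{high}
p_\Omega(t,x,y)\sim\psi_t(x)\psi_t(y)\,t^{-n/2}e^{-\frac{|x-y|^2}{ct}},\qquad n\ge3 .
\end{equation}
As usual, $c$ may take different values in the upper and the lower bound. The
planar case was treated by Jiang, Shen, Yang and Zhang
\cite[Theorems 1.1 and 1.2]{JSYZ}.

\begin{thmA}
On an exterior $C^{1,1}$ domain in $\rr^2$, for all $t>0$ and $x,y\in\Omega$,
\begin{equation}\label{plane}
p_\Omega(t,x,y)\sim
\frac{\log(e+\rho(x))\log(e+\rho(y))}
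{t\left(\log(e+\sqrt t)+\log(e+\rho(x)\vee\rho(y))\right)^2}\,
\psi_t(x)\psi_t(y)\,e^{-\frac{|x-y|^2}{ct}} .
\end{equation}
The upper bounds in \eqref{high} and \eqref{plane} remain true on exterior
$\cdini$ domains.
\end{thmA}

The proof in \cite{JSYZ} combines the weighted estimates of \cite{GS}, boundary
gradient estimates \cite{DEK}, Green function bounds in $\rr^3$ and the parabolic
boundary Harnack inequality \cite{FGS}. Its authors also suggest a second route,
through the theory of inner uniform domains of Gyrya and Saloff-Coste \cite{GyS}.
We use none of these results. To state what we prove, let
$$H(r):=\begin{cases}\log(1+r),&n=2,\\ r\wedge1,&n\ge3,\end{cases}
\qquad\qquad
\Phi_t(x):=\frac{H(\rho(x))}{H(\rho(x)+\sqrt t)} .$$

\begin{thm}\label{heat}
Let $\Omega\subset\rn$, $n\ge2$, be an exterior $\cdini$ domain. Then, for all
$t>0$ and $x,y\in\Omega$,
\begin{equation}\label{main}
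p_\Omega(t,x,y)\sim\Phi_t(x)\Phi_t(y)\,t^{-n/2}e^{-\frac{|x-y|^2}{ct}} .
\end{equation}
Consequently, both bounds in \eqref{high} and both bounds in \eqref{plane} hold on
such domains.
\end{thm}

The proof uses a harmonic function $h\sim H(\rho)$, which satisfies
$e^{t\Delta_\Omega}h=h$. We split $\Omega$ into a set $E$ on which $h$ is
essentially constant and a remainder of small Gaussian measure. The identity
$e^{t\Delta_\Omega}h=h$ bounds the heat in $E$ from above, and the remainder is
absorbed; this gives the upper bound. Once the upper bound is known, the remainder
is negligible in the same identity, which then bounds the heat in $E$ from below.

Our contribution is this argument, rather than the estimate. A factorization like
\eqref{main} was found by Varopoulos \cite{Va} for Lipschitz domains; his upper
bound also involves an iteration, and his lower bound uses the boundary Harnack
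principle. The use of $h$ comes from \cite{GS,GyS}. Deducing a lower bound from an
upper bound and conservation of mass is a familiar device (see \cite{BCF}), as is
the chaining argument in the interior (compare \cite{vdB}). The linear decay of $h$
at a Dini boundary is due to Widman \cite{Wi}. We reprove it with a barrier of
classical type; see \cite{AN} for the history.

\subsection{Fractional Riesz transform}

Let $\dot H^{s,p}_0(\Omega)$ and $\dot H^{s,p}_D(\Omega)$ be the completions of
$C_c^\infty(\Omega)$ in the norms $\|(-\Delta)^{s/2}f\|_{L^p(\rn)}$ and
$\|(-\Delta_\Omega)^{s/2}f\|_{L^p(\Omega)}$, respectively. Killip, Visan and Zhang
\cite{KVZ} compared these norms outside a smooth convex obstacle when $n\ge3$.
Their result was extended in \cite[Theorem 1.5]{JSYZ} as follows.

\begin{thm}\label{riesz}
Let $\Omega\subset\rn$, $n\ge2$, be an exterior $\cdini$ domain, $1<p<\infty$ and
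$0<s<\min\{n/p,1+1/p\}$. Then
$$\|(-\Delta)^{s/2}f\|_{L^p(\rn)}\sim\|(-\Delta_\Omega)^{s/2}f\|_{L^p(\Omega)},
\qquad f\in C_c^\infty(\Omega).$$
Hence $\dot H^{s,p}_0(\Omega)=\dot H^{s,p}_D(\Omega)$ with equivalent norms.
\end{thm}

The proofs in \cite{KVZ,JSYZ} use Littlewood--Paley theory for $\Delta_\Omega$,
bounds for its Riesz potentials, weighted Schur tests on eight regions, and a
quoted Hardy inequality for bounded domains. We keep their reduction to two Hardy
inequalities. However, we subtract the two fractional powers directly, as Frank,
Merz and Siedentop \cite{FMS} did in $L^2$ for Hardy operators; the kernel of this
difference also appears in \cite{SV}. We then obtain both Hardy inequalities from
one lemma, in which the conditions $s<n/p$ and $s<1+1/p$ come from the Jacobians of
two dilations.

Section \ref{s2} contains the proof of Theorem \ref{heat}, and Section \ref{s3}
that of Theorem \ref{riesz}. We do not revisit the consequences drawn from these
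theorems in \cite{JSYZ}.

Positive constants $C,c$, and those implicit in $\lesssim$ and $\sim$, depend only
on $\Omega$, $s$ and $p$, unless a subscript shows a further dependence. Functions
on $\Omega$, including $p_\Omega$, are extended by zero. We write
$g_t(x):=(4\pi t)^{-n/2}e^{-|x|^2/4t}$, and $M$ for the Hardy--Littlewood maximal
operator.

\section{Heat kernel estimate}\label{s2}

Besides the maximum principle, we use only the basic properties of $p_\Omega$. It
is symmetric, has the semigroup property, solves the heat equation with zero
boundary values, and satisfies $0\le p_\Omega(t,x,y)\le g_t(x-y)$.

We first fix notation for the geometry. After a translation,
$B(0,a)\subset U\subset B(0,R)$ for some $0<a<R$. Since a modulus of continuity is
comparable to its least concave majorant, we may take $\omega$ concave, positive on
$(0,\infty)$ and nondecreasing, with $\omega(0)=0$. By compactness, after
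multiplying $\omega$ by a constant, there is $0<r_0<R\wedge\frac12$ with the
following property. Each $\xi\in\partial\Omega$ is the origin of orthonormal
coordinates $(x',x_n)$ in which
$$\Omega\cap B(\xi,50r_0)=\{x\in B(\xi,50r_0):\ \tau(x)>0\},\qquad
\tau(x):=x_n-\gamma(x'),$$
where $\gamma$ is $1$-Lipschitz on $\rr^{n-1}$ and
$|\gamma(x')|\le|x'|\omega(|x'|)$. In particular,
$$\rho\le\tau\le2\rho\quad\text{in }\Omega\cap B(\xi,20r_0).$$
Finitely many sets $V_j:=\Omega\cap B(\xi_j,2r_0)$, $\xi_j\in\partial\Omega$, cover
$\{0<\rho\le r_0\}$. Note also that $H$ is nondecreasing and
\begin{equation}\label{H}
H(\lambda r)\le\lambda H(r),\qquad\lambda\ge1 .
\end{equation}

\begin{lem}\label{profile}
There is a function $h\sim H(\rho)$ on $\Omega$ such that
\begin{equation}\label{inv}
\int_\Omega p_\Omega(t,x,z)h(z)\,dz=h(x),\qquad t>0,\ x\in\Omega .
\end{equation}
\end{lem}

\begin{proof}
\textbf{Step 1.} Let $\kappa(r):=\log r$ if $n=2$, and $\kappa(r):=-r^{2-n}$ if
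$n\ge3$. For $k>R$, let $h_k\ge0$ be the harmonic function in $\Omega\cap B(0,k)$
equal to $0$ on $\partial\Omega$ and to $\kappa(k)-\kappa(a)$ on $\{|x|=k\}$. The
maximum principle gives
$$\kappa(|x|)-\kappa(R)\le h_k(x)\le\kappa(|x|)-\kappa(a),$$
and hence shows that $h_k$ decreases with $k$. The limit $h$ is harmonic, vanishes
continuously on $\partial\Omega$, and obeys the same bounds. Thus $h\sim H(\rho)$
for $|x|\ge2R$. As $\Omega$ is connected, $h>0$, so $h\sim_\delta H(\rho)$ on
$\{\rho\ge\delta\}$ for every $\delta>0$.

\textbf{Step 2.} We show that $h\sim\rho$ near the boundary. In the coordinates at
$\xi\in\partial\Omega$, set
$$W(x):=4n\beta(|x_n|)-4\alpha(|x|),\qquad
\alpha(r):=\int_0^r\omega(u)\,du,\qquad
\beta(r):=\int_0^r\!\!\int_0^u\frac{\omega(v)}v\,dv\,du .$$
By concavity, $\omega(r)/r$ is nonincreasing, $\omega'(r)\le\omega(r)/r$ and
$r\omega(r)\le2\alpha(r)$. Therefore $|\gamma(x')|\le2\alpha(|x|)$, and the $C^1$
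function $W$ satisfies
$$\Delta W\ge4n\left(\frac{\omega(|x_n|)}{|x_n|}-\frac{\omega(|x|)}{|x|}\right)\ge0$$
in the sense of distributions. By the Dini condition, we can fix $0<\delta\le r_0$
such that $4\alpha(r)$ and $4n\beta(r)$ are at most $r/2$ for $r\le\delta$. Let
$Q:=\Omega\cap B(\xi,\delta)$.

On $\overline Q$ we have $x_n\ge-2\alpha(|x|)$, so
$$x_n-W\ge x_n-\tfrac12|x_n|+4\alpha(|x|)\ge\alpha(|x|).$$
On the other hand, $x_n+W\le x_n+\frac12|x_n|-4\alpha(|x|)$. At a point of
$\overline Q$ where $x_n+W>0$ we thus have $x_n>\frac83\alpha(|x|)$, whence
$\tau(x)>\frac23\alpha(|x|)$ and $\rho(x)>\frac13\alpha(|x|)$. Together with Step 1,
these facts give
$$c\,(x_n+W)\le h\le C\,(x_n-W)$$
on $\partial Q$, uniformly in $\xi$. The maximum principle extends this to $Q$. If
$0<\rho(x)<\delta$ and $\xi$ is a boundary point nearest to $x$, then
$x=(0,\rho(x))$ and $|W(x)|\le\rho(x)/2$. Hence $h(x)\sim\rho(x)$.

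\textbf{Step 3.} The difference $u$ of the two sides of \eqref{inv} solves the heat
equation with zero initial and boundary values. It grows at most linearly in $x$,
locally uniformly in $t$. The maximum principle on large cylinders gives
$|u|\le\eta(|x|^2+2nt)$ for every $\eta>0$, so $u=0$.
\end{proof}

Both bounds in Theorem \ref{heat} will come from splitting $\Omega$ into the set
$$E=E_\ep(t,x):=\left\{z\in\Omega:\ |z-x|\le\sqrt t/\ep,\ \ \rho(z)\ge\ep\sqrt t\right\}$$
and its complement.

\begin{lem}\label{split}
For $0<\ep<1$, $t>0$ and $x\in\Omega$,
\begin{align}
&h(x)\sim_\ep\Phi_t(x)h(z),\qquad z\in E,\label{good}\\
&\int_{\Omega\setminus E}g_{8t}(x-z)\,dz\le C\ep .\label{bad}
\end{align}
\end{lem}

\begin{proof}
For $z\in E$ we have $\ep\rho(z)\le\rho(x)+\sqrt t\le3\ep^{-2}\rho(z)$. So
\eqref{good} follows from \eqref{H} and $h\sim H(\rho)$.

By Markov's inequality, the set $\{|z-x|>\sqrt t/\ep\}$ contributes at most $C\ep$
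to \eqref{bad}. The set $\{0<\rho<\ep\sqrt t\}$ is covered by the slabs
$\{0<\tau<2\ep\sqrt t\}$ of the finitely many charts $V_j$ if $\ep\sqrt t\le r_0$,
and by the ball $B(0,C\ep\sqrt t)$ otherwise. Each of these sets meets every line
in a suitable fixed direction in length at most $C\ep\sqrt t$. Integrating first in
that direction, we see that it too contributes at most $C\ep$.
\end{proof}

\subsection{Upper bound of the heat kernel}

\begin{prop}\label{upper}
For all $t>0$ and $x,y\in\Omega$,
\begin{equation}\label{one}
p_\Omega(t,x,y)\le C\,\Phi_t(x)\,g_{3t}(x-y).
\end{equation}
\end{prop}

\begin{proof}
Fix $x\in\Omega$ and $t_0>0$. Let $A$ be the least constant for which \eqref{one}
holds at this $x$, for all $y\in\Omega$ and $t\le t_0$. Then
$A\le3^{n/2}/\Phi_{t_0}(x)<\infty$.

Let $t\le t_0$. Since $|x-y|^2\le\frac65|x-z|^2+6|z-y|^2$, the semigroup property
gives
$$p_\Omega(2t,x,y)\le\int_\Omega p_\Omega(t,x,z)g_t(z-y)\,dz
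\le6^{n/2}g_{6t}(x-y)\int_\Omega p_\Omega(t,x,z)\,e^{\frac{|x-z|^2}{20t}}\,dz .$$
On $E$ the exponential is at most $C_\ep$. By \eqref{good} and \eqref{inv}, the
part of the last integral over $E$ is therefore at most
$$C_\ep\frac{\Phi_t(x)}{h(x)}\int_Ep_\Omega(t,x,z)h(z)\,dz\le C_\ep\Phi_t(x).$$
By the definition of $A$, the inequality $\frac1{12}-\frac1{20}>\frac1{32}$ and
\eqref{bad}, the part over $\Omega\setminus E$ is at most
$$CA\,\Phi_t(x)\int_{\Omega\setminus E}g_{8t}(x-z)\,dz\le C\ep A\,\Phi_t(x).$$
As $\Phi_t\le\sqrt2\,\Phi_{2t}$ by \eqref{H}, we have shown that
$$p_\Omega(2t,x,y)\le(C_\ep+C\ep A)\,\Phi_{2t}(x)\,g_{6t}(x-y).$$
Hence $A\le C_\ep+C\ep A$. Choosing $\ep$ with $C\ep\le\frac12$ gives
$A\le2C_\ep$, a bound independent of $x$ and $t_0$.
\end{proof}

The upper bound in \eqref{main} follows at once, since
$$p_\Omega(2t,x,y)=\int_\Omega p_\Omega(t,x,z)p_\Omega(t,y,z)\,dz
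\lesssim\Phi_{2t}(x)\Phi_{2t}(y)\,g_{6t}(x-y).$$

\subsection{Lower bound of the heat kernel}

We need two standard facts about the interior of $\Omega$. The first will be used
again in Section \ref{s3}.

\begin{lem}\label{diff}
For all $t>0$, $x\in\rn$ and $y\in\Omega$,
$$0\le g_t(x-y)-p_\Omega(t,x,y)\lesssim t\left(\sqrt t+|x-y|+\rho(y)\right)^{-n-2}.$$
\end{lem}

\begin{proof}
The bound $g_t(x-y)\lesssim t(\sqrt t+|x-y|)^{-n-2}$ suffices when
$\rho(y)\le|x-y|$, and in particular when $x\notin\Omega$. On $\Omega$, the
difference is a bounded solution of the heat equation with zero initial values. Up
to time $t$, its boundary values are at most $Ct\rho(y)^{-n-2}$. By the maximum
principle, so is the difference itself. Take the smaller of the two bounds.
\end{proof}

\begin{lem}\label{curve}
If $\rho(z)\wedge\rho(w)\ge r>0$, then $z$ and $w$ are joined by a curve of length
at most $C|z-w|$ on which $\rho\ge cr$.
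\end{lem}

\begin{proof}
\textbf{Case 1: $r\ge2R$.} Here $|z|,|w|\ge r$. Take the segment $[z,w]$ and
replace its chord in $B(0,r)$, if any, by a shortest arc on $\partial B(0,r)$.

\textbf{Case 2: $|z-w|\le r_0$.} If $\rho(z)\ge2r_0$, take the segment. Otherwise
use the coordinates at a boundary point nearest to $z$, and take the curve that is
a segment in the variables $(x',\tau)$.

\textbf{Case 3: $r<2R$ and $|z-w|>r_0$.} Now a length $|z-w|+C$ is enough. If
$\rho(z)<r_0$, move $z$ a distance $2r_0$ along the normal, away from a nearest
boundary point. On the way $\rho\ge r/2$, and at the end $\rho\ge r_0$. Do the same
with $w$, and join the resulting points by a segment. If it meets
$\overline{B(0,2R)}$, the ends of that portion lie in the compact set
$\{\rho\ge r_0\}\cap\overline{B(0,2R)}$. Since $\Omega$ is open and connected, the
portion can be replaced by a curve of bounded length in a fixed compact subset of
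$\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{heat}]
It remains to prove the lower bound in \eqref{main} and to rewrite the estimate.

\textbf{Step 1.} By \eqref{H},
$h(z)\lesssim(1+|x-z|/\sqrt t)\,H(\rho(x)+\sqrt t)$. Thus \eqref{one} gives
$$p_\Omega(t,x,z)h(z)\lesssim h(x)\,g_{8t}(x-z).$$
By \eqref{bad}, we can fix $\ep$, depending only on $\Omega$, so that
$\Omega\setminus E$ contributes at most $h(x)/2$ to the integral in \eqref{inv}.
Then $E$ contributes at least $h(x)/2$, and \eqref{good} yields
\begin{equation}\label{mass}
\int_{E_\ep(t,x)}p_\Omega(t,x,z)\,dz\gtrsim\Phi_t(x).
\end{equation}

\textbf{Step 2.} We claim that
\begin{equation}\label{interior}
p_\Omega(t,z,w)\gtrsim t^{-n/2}e^{-C|z-w|^2/t}
\qquad\text{if }\rho(z)\wedge\rho(w)\ge\ep\sqrt t .
\end{equation}
By Lemma \ref{diff}, there is $K\ge1$ such that
$p_\Omega(\sigma,u,v)\ge c\sigma^{-n/2}$ whenever $|u-v|\le3\sqrt\sigma$ and
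$\rho(v)\ge K\sqrt\sigma$. By Lemma \ref{curve}, $z$ and $w$ are joined by a curve
of length $\ell\le C|z-w|$ on which $\rho\ge c_1\sqrt t$. Let $N$ be the least
integer with $N\ge\ell^2/t+(K+1)^2/c_1^2$, and put $\sigma:=t/N$. Cut the curve at
points $z=z_0,\dots,z_N=w$ into arcs of length $\ell/N\le\sqrt\sigma$. On each ball
$B_j:=B(z_j,\sqrt\sigma)$ we have $\rho\ge K\sqrt\sigma$, and points of consecutive
balls are at most $3\sqrt\sigma$ apart. Restricting the intermediate variables in
the semigroup identity to $B_1,\dots,B_{N-1}$ gives
$$p_\Omega(t,z,w)\ge(c\sigma^{-n/2})^N(c\sigma^{n/2})^{N-1}\ge t^{-n/2}e^{-CN},$$
which is \eqref{interior}.

\textbf{Step 3.} If $z\in E_\ep(t,x)$ and $w\in E_\ep(t,y)$, then
$|z-w|\le|x-y|+2\sqrt t/\ep$. So \eqref{mass} and \eqref{interior} give
\begin{align*}
p_\Omega(3t,x,y)&\ge\int_{E_\ep(t,x)}\int_{E_\ep(t,y)}
p_\Omega(t,x,z)\,p_\Omega(t,z,w)\,p_\Omega(t,y,w)\,dw\,dz\\
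&\gtrsim\Phi_t(x)\Phi_t(y)\,t^{-n/2}e^{-C|x-y|^2/t}.
\end{align*}
Since $\Phi_t\ge\Phi_{3t}$, this proves \eqref{main}.

\textbf{Step 4.} Put $L(x):=\log(e+\sqrt t)+\log(e+\rho(x))$. From
$(\rho\wedge1)/((\rho+\sqrt t)\wedge1)\sim\psi_t$ and
$\log(1+r)\sim(r\wedge1)\log(e+r)$ we get
\begin{equation}\label{Phi}
\Phi_t(x)\sim\psi_t(x)\quad(n\ge3),\qquad
\Phi_t(x)\sim\psi_t(x)\,\frac{\log(e+\rho(x))}{L(x)}\quad(n=2).
\end{equation}
This gives \eqref{high}. As $\rho$ is $1$-Lipschitz, the ratio $L(x)/L(y)$ and its
inverse are at most $C(1+|x-y|/\sqrt t)$, a factor that can be absorbed in the
Gaussian. We may therefore replace $L(x)L(y)$ by $(L(x)\vee L(y))^2$, which gives
\eqref{plane}.
\end{proof}

\section{Fractional Riesz transforms}\label{s3}

In this section $p$ and $s$ are as in Theorem \ref{riesz}; in particular $s<2$. We
write $\|\cdot\|_p$ for the norm of $L^p(\rn)$. Fix $f\in C_c^\infty(\Omega)$ and
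put
$$F:=(-\Delta)^{s/2}f,\qquad F_\Omega:=(-\Delta_\Omega)^{s/2}f .$$
The spectral theorem gives
\begin{align}
F_\Omega&=\frac1{|\Gamma(-s/2)|}\int_0^\infty
\left(f-e^{t\Delta_\Omega}f\right)t^{-s/2}\,\frac{dt}t,\label{power}\\
f&=\frac1{\Gamma(s/2)}\int_0^\infty
e^{t\Delta_\Omega}F_\Omega\;t^{s/2}\,\frac{dt}t,\label{inverse}
\end{align}
and the same formulas with $\Delta$ and $F$ in place of $\Delta_\Omega$ and
$F_\Omega$. The first integral converges in $L^q$ for $1\le q\le\infty$, because
$\|f-e^{t\Delta_\Omega}f\|_q\le(2\|f\|_q)\wedge(t\|\Delta f\|_q)$. Thus
$F,F_\Omega\in L^1\cap L^\infty$. The second integral then converges absolutely at
every point, since $s<n$.

\subsection{Hardy inequalities}

We use the boundedness of $M$ on $L^q(\rn)$ for $1<q<\infty$, and the bound
$k*|G|\le\|k\|_1MG$ for radially nonincreasing $k\ge0$; see
\cite[Chapters I and III]{St}. If $|x-y|\lesssim\sqrt t$, then
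$g_{3t}(x-\cdot)\lesssim g_{6t}(y-\cdot)$, and so
\begin{equation}\label{max}
g_{3t}*|G|(x)\lesssim MG(y).
\end{equation}
In the coordinates of a chart $V_j$, define the vertical dilations
$$D_\lambda x:=\left(x',\,\gamma(x')+\lambda\tau(x)\right),\qquad\lambda\ne0 .$$
By Fubini's theorem, $\|G\circ D_\lambda\|_p=|\lambda|^{-1/p}\|G\|_p$.

\begin{lem}\label{tail}
For $G\in L^p(\rn)$ and $x\in\Omega$, let
$$TG(x):=\rho(x)^{-s}\int_{\rho(x)^2}^\infty
\psi_t(x)\,\left(g_{3t}*|G|\right)(x)\;t^{s/2}\,\frac{dt}t .$$
Then $\|TG\|_{L^p(\Omega)}\lesssim\|G\|_p$.
\end{lem}

\begin{proof}
Write $t=\lambda^2\rho(x)^2$ with $\lambda\ge1$.

\textbf{Case 1: $\rho(x)\ge r_0$.} Here $|x|\lesssim\rho(x)$, so
$|\lambda x-x|\lesssim\sqrt t$. By \eqref{max},
$$TG(x)\lesssim\int_1^\infty\lambda^{s-1}MG(\lambda x)\,d\lambda .$$
By Minkowski's inequality, the $L^p$ norm of the right side is at most
$\|MG\|_p\int_1^\infty\lambda^{s-1-n/p}\,d\lambda$. The integral converges since
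$s<n/p$.

\textbf{Case 2: $x\in V_j$.} For $t\le1$ we use $\psi_t(x)\le1/\lambda$,
$|D_\lambda x-x|\le2\sqrt t$ and \eqref{max}. For $t\ge1$ we use
$\psi_t(x)\le\rho(x)$, H\"older's inequality
$g_{3t}*|G|\lesssim t^{-n/(2p)}\|G\|_p$, and $s<n/p$. This gives
$$TG(x)\lesssim\int_1^\infty\lambda^{s-2}MG(D_\lambda x)\,d\lambda
+\rho(x)^{1-s}\|G\|_p .$$
Hence
$$\|TG\|_{L^p(V_j)}\lesssim\|MG\|_p\int_1^\infty\lambda^{s-2-1/p}\,d\lambda
+\|G\|_p\left(\int_0^{4r_0}\tau^{(1-s)p}\,d\tau\right)^{1/p}.$$
Both integrals converge since $s<1+1/p$.
\end{proof}

\begin{prop}\label{hardy}
It holds that $\|f/\rho^s\|_{L^p(\Omega)}\lesssim\|F_\Omega\|_p\wedge\|F\|_p$.
\end{prop}

\begin{proof}
Split the integral \eqref{inverse} at $t=\rho(x)^2$. For smaller $t$ use
$|e^{t\Delta_\Omega}F_\Omega|\le MF_\Omega$. For larger $t$ use \eqref{one},
together with $\Phi_t\lesssim\psi_t$ from \eqref{Phi}. We obtain
$$|f|/\rho^s\lesssim MF_\Omega+TF_\Omega\quad\text{a.e. in }\Omega,$$
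and Lemma \ref{tail} gives the bound by $\|F_\Omega\|_p$.

Now split the Euclidean version of \eqref{inverse} in the same way. Where
$\rho\ge r_0$ we have $\psi_t\ge r_0$, so $|f|/\rho^s\lesssim MF+TF$ there. For
$x\in V_j$, the reflected point $x^*:=D_{-1}x$ lies outside $\Omega$, and
$|x-x^*|\le4\rho(x)$. Since $f(x^*)=0$,
$$f(x)=\frac1{\Gamma(s/2)}\int_0^\infty
\left(g_t*F(x)-g_t*F(x^*)\right)t^{s/2}\,\frac{dt}t .$$
For $t\ge\rho(x)^2$, the mean value theorem gives
$$|g_t(x-z)-g_t(x^*-z)|\lesssim\frac{\rho(x)}{\sqrt t}\,g_{3t}(x-z)
\le\psi_t(x)\,g_{3t}(x-z).$$
Therefore $|f|/\rho^s\lesssim MF+(MF)\circ D_{-1}+TF$ in $V_j$. Lemma \ref{tail}
gives the bound by $\|F\|_p$.
\end{proof}

\subsection{The difference of the fractional powers}

\begin{prop}\label{compare}
It holds that $\|F_\Omega-F\|_p\lesssim\|f/\rho^s\|_{L^p(\Omega)}$.
\end{prop}

\begin{proof}
Subtract from \eqref{power} its Euclidean version and apply Lemma \ref{diff}. As
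$0<s<2$, for a.e. $x\in\rn$ we get
$$|F_\Omega(x)-F(x)|\lesssim\int_\Omega\int_0^\infty
\frac{t^{-s/2}\,|f(y)|}{(\sqrt t+|x-y|+\rho(y))^{n+2}}\,dt\,dy
=C\int_\Omega\frac{|f(y)|\,dy}{(|x-y|+\rho(y))^{n+s}} .$$
For fixed $y$, the last kernel is a radially decreasing function of $x-y$ with
integral $C\rho(y)^{-s}$. So for $0\le\varphi\in L^{p'}(\rn)$, where $1/p+1/p'=1$,
$$\int_{\rn}|F_\Omega-F|\,\varphi\,dx\lesssim\int_\Omega\frac{|f|}{\rho^s}\,M\varphi\,dy
\lesssim\|f/\rho^s\|_{L^p(\Omega)}\|\varphi\|_{p'} .$$
The claim follows by duality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{riesz}]
By Propositions \ref{compare} and \ref{hardy},
$$\|F_\Omega-F\|_p\lesssim\|F_\Omega\|_p\wedge\|F\|_p .$$
The triangle inequality gives $\|F\|_p\sim\|F_\Omega\|_p$. The two norms on
$C_c^\infty(\Omega)$ are thus equivalent, and they have the same completion.
\end{proof}

\begin{thebibliography}{99}

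\bibitem{AN} D.E. Apushkinskaya, A.I. Nazarov, The normal derivative lemma and
surrounding issues, Russian Math. Surveys 77 (2022), 189--249.

\bibitem{BCF} I. Benjamini, I. Chavel, E.A. Feldman, Heat kernel lower bounds on
Riemannian manifolds using the old ideas of Nash, Proc. London Math. Soc. 72
(1996), 215--240.

\bibitem{vdB} M. van den Berg, A Gaussian lower bound for the Dirichlet heat
kernel, Bull. London Math. Soc. 24 (1992), 475--477.

\bibitem{DEK} H. Dong, L. Escauriaza, S. Kim, On $C^1$, $C^2$, and weak
type-$(1,1)$ estimates for linear elliptic operators: part II, Math. Ann. 370
(2018), 447--489.

\bibitem{FGS} E.B. Fabes, N. Garofalo, S. Salsa, A backward Harnack inequality and
Fatou theorem for nonnegative solutions of parabolic equations, Illinois J. Math.
30 (1986), 536--565.

\bibitem{FMS} R.L. Frank, K. Merz, H. Siedentop, Equivalence of Sobolev norms
involving generalized Hardy operators, Int. Math. Res. Not. IMRN (2021),
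2284--2303.

\bibitem{GS} A. Grigor'yan, L. Saloff-Coste, Dirichlet heat kernel in the exterior
of a compact set, Comm. Pure Appl. Math. 55 (2002), 93--133.

\bibitem{GyS} P. Gyrya, L. Saloff-Coste, Neumann and Dirichlet heat kernels in
inner uniform domains, Ast\'erisque 336 (2011).

\bibitem{JSYZ} R. Jiang, T. Shen, S. Yang, H. Zhang, Heat kernel estimates,
fractional Riesz transforms and applications on exterior domains,
arXiv:2504.11857.

\bibitem{KVZ} R. Killip, M. Visan, X. Zhang, Riesz transforms outside a convex
obstacle, Int. Math. Res. Not. IMRN (2016), 5875--5921.

\bibitem{SV} R. Song, Z. Vondra\v{c}ek, Potential theory of subordinate killed
Brownian motion in a domain, Probab. Theory Related Fields 125 (2003), 578--592.

\bibitem{St} E.M. Stein, Singular Integrals and Differentiability Properties of
Functions, Princeton University Press, 1970.

\bibitem{Va} N.Th. Varopoulos, Gaussian estimates in Lipschitz domains, Canad. J.
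Math. 55 (2003), 401--431.

\bibitem{Wi} K.-O. Widman, Inequalities for the Green function and boundary
continuity of the gradient of solutions of elliptic differential equations, Math.
Scand. 21 (1967), 17--37.

\bibitem{Zh} Q.S. Zhang, The global behavior of heat kernels in exterior domains,
J. Funct. Anal. 200 (2003), 160--176.

\end{thebibliography}
\end{document}
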